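# Convex identification of all contracting nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tobenkin, Manchester, Wang, Megretski and Tedrake introduced a convex set of stable implicit models, together with convex upper bounds on simulation error. They proved that stable linear systems are recovered exactly. This was later extended to nonlinear systems that contract in a constant metric.

We determine exactly which systems with inputs the method can represent on a compact invariant set, once the state is replaced by its monomials up to a sufficiently high degree. They are the systems that contract in some Riemannian metric, in both discrete and continuous time. In discrete time, we give a finite semidefinite program that identifies every such system, with error bounds uniform in the time horizon. We also prove that no convex method can cover this class without adding states.

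## 1. Setting and previous results

A prime denotes transposition, and $|v|_P^2=v'Pv$.

### Systems

Let $X\subset\mathbb R^n$ be nonempty, compact, connected and equal to the closure of its interior. Let $U\subset\mathbb R^m$ be nonempty and compact. A *system*, in discrete time (DT) or continuous time (CT), is

$$x(t+1)=a(x(t),u(t))\quad\text{or}\quad \dot x=a(x,u),\qquad y=c(x,u).$$

We assume that $a,c$ are $C^1$ on $\mathbb R^n\times\mathbb R^m$, and that $X$ is forward invariant for each $u\in U$. Put $A=\partial a/\partial x$.

The system is *contracting* [7] if there is a positive definite matrix function $M$, continuous near $X$ ($C^1$ in CT), such that on $X\times U$

$$A'M(a(x,u))A-M(x)\prec0\ \ \text{(DT)},\qquad A'M+MA+\partial_aM\prec0\ \ \text{(CT)}.\tag{1}$$

Here $\partial_aM$ is the derivative of $M$ in the direction $a(x,u)$.

If a system contracts at a uniform rate on all of $\mathbb R^n$ in a complete metric, every sufficiently large closed geodesic ball about the origin can serve as $X$.

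### Models

The models of [1] have a state $z\in\mathbb R^K$ and the form

$$e(z(t+1))=f(z(t),u(t))\quad\text{or}\quad \tfrac{d}{dt}e(z)=f(z,u),\qquad y=g(z,u).$$

We take $e,f,g$ to be $C^1$, with $e$ of class $C^2$ in CT. Let $E,F,G$ be their Jacobians in $z$. Call a model *certified* if, for some $P\succ0$ and $\mu>0$, the convex condition of [1] holds on all of $\mathbb R^K\times\mathbb R^m$:

$$F'P^{-1}F+P-E-E'+G'G\preceq-\mu I\quad\text{(DT)},\tag{2}$$

$$(E+F)'P^{-1}(E+F)+P-(E-F)-(E-F)'+2G'G\preceq-\mu I\quad\text{(CT)}.\tag{3}$$

Integrating (2) along the segment from $z$ to $z+\Delta$, and using Jensen's inequality, gives

$$|\Delta f|^2_{P^{-1}}+|\Delta|_P^2-2\Delta'\Delta e+|\Delta g|^2\le-\mu|\Delta|^2.\tag{4}$$

Here $\Delta e,\Delta f,\Delta g$ are the increments at fixed $u$. Inequality (4) implies well-posedness and global incremental stability [2].

For a DT sample $(\tilde z,\tilde u,\tilde z^+,\tilde y)$, the convex robust identification error of [1] is

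$$\hat{\mathcal E}=\sup_\Delta\Big\{|f(\tilde z+\Delta,\tilde u)-e(\tilde z^+)|^2_{P^{-1}}+|\Delta|_P^2-2\Delta'\big(e(\tilde z+\Delta)-e(\tilde z)\big)+|g(\tilde z+\Delta,\tilde u)-\tilde y|^2\Big\}.$$

Its sum along a recorded trajectory bounds the simulation error.

A model *realizes the system through* a map $\psi:\mathbb R^n\to\mathbb R^K$ if, on $X\times U$, we have $g(\psi(x),u)=c(x,u)$ and

$$e(\psi(a(x,u)))=f(\psi(x),u)\ \ \text{(DT)},\qquad D(e\circ\psi)(x)\,a(x,u)=f(\psi(x),u)\ \ \text{(CT)}.\tag{5}$$

Started at $\psi(x(0))$, such a model reproduces the output for every input. If it is certified, then in DT (4) gives $\hat{\mathcal E}=0$ on every lifted noise-free sample. The same argument applies to the CT bound of [1].

### Best previous results

- The original paper [1, Theorem 5 and its CT analogue] proves exact recovery, with zero error bound, for stable **linear** systems.
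- Tobenkin, Manchester and Megretski [2, Theorem 3] prove that the DT class contains all systems that contract in a **constant** metric and lie in the span of the chosen basis. This is the strongest general coverage theorem I know for these models. The later convex classes of recurrent networks surveyed in [3] also use constant metrics.
- Yi and Manchester [4] and Fan et al. [5] map contracting **autonomous** systems into stable linear systems, under technical assumptions. The time-varying version in [4] uses a time-dependent map. For a driven system, that map depends on the input signal.
- Boyd and Chua [8] **approximate** fading-memory operators by stable models.
- Banakh, Nowak and Strobin [6] consider a finite family of contractions whose attractor is a doubling metric space. They show that, for some $k$, the family of **$k$-fold compositions** is conjugate on the attractor to a family of Euclidean contractions.

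To my knowledge, no exact coverage theorem was known for a general state-dependent metric in the presence of inputs.

## 2. New results

Let $\psi_d(x)\in\mathbb R^{K_d}$ list the monomials in $x$ of degrees $1,\dots,d$. This lift does not depend on the system, so it can be applied to the data before optimization.

For a function $V(x,w)$ of two states, define

$$L_uV=V(a(x,u),a(w,u))-V(x,w)\ \ \text{(DT)},\qquad L_uV=\partial_xV\,a(x,u)+\partial_wV\,a(w,u)\ \ \text{(CT)}.$$

**Theorem 1 (exact coverage).** *In either DT or CT, the following are equivalent.*

**(a)** *The system is contracting.*

**(b)** *For every sufficiently large $d$, there are $P\succ0$ and $\beta\in(0,1)$ such that $V(x,w)=|\psi_d(x)-\psi_d(w)|_P^2$ satisfies $L_uV\le-\beta V$ on $X\times X$ for all $u\in U$.*

**(c)** *For every sufficiently large $d$, a certified model with $e(z)=Pz$ realizes the system through $\psi_d$.*

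**(d)** *Some certified model realizes the system through some $C^2$ map $\psi$ whose derivative is injective on $X$.*

*In CT, statements (c) and (d) allow a change of time unit, which replaces $a$ by $ha$ for a constant $h>0$.*

The main step is (a)⇒(b). An isometric embedding of $M$, as given by Nash's theorem, would not suffice. It controls tangent vectors, whereas (b) requires every chord of the embedded state space to shrink under every input.

### A finite semidefinite program

Consider DT samples $(\tilde x_i,\tilde u_i,\tilde v_i,\tilde y_i)$, $1\le i\le N$, where $\tilde v_i$ is the measured next state. Fix a degree $d$ and a number $\Lambda\ge2K_d+1$. Put $z_i=\psi_d(\tilde x_i)$ and $z_i^+=\psi_d(\tilde v_i)$.

The variables are symmetric matrices $R,S$, vectors $f_i,g_i$, and scalars $\gamma,s_i$. With $P=R+S$, the constraints are

$$R\succeq I,\qquad S\succeq I,\qquad\gamma\ge1,\qquad\operatorname{tr}P+\gamma\le\Lambda,\tag{6}$$

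$$|f_i-f_j|^2_{R^{-1}}+2|g_i-g_j|^2\le|z_i-z_j|_P^2+\gamma|\tilde u_i-\tilde u_j|^2\quad\text{for all }i,j,\tag{7}$$

$$|f_i-Pz_i^+|^2_{S^{-1}}+2|g_i-\tilde y_i|^2\le s_i\quad\text{for all }i.\tag{8}$$

By Schur complements, these are linear matrix inequalities. They are always feasible: take $R=S=I$, $\gamma=1$, $f_i=0$, $g_i=0$ and $s_i$ large. We minimize either $\sum_i s_i$ or $\max_i s_i$. The minimum is attained because the sublevel sets are compact.

Section 5 explicitly extends the values $f_i,g_i$ to Lipschitz functions $f,g$. Each feasible point thus defines a model

$$Pz(t+1)=f(z(t),u(t)),\qquad \hat y(t)=g(z(t),u(t)).$$

Let $\mathcal G=\{(x,u,a(x,u),c(x,u)):x\in X,\ u\in U\}$ be the set of noise-free samples.

**Theorem 2 (identification).**

1. *For any data and any feasible point, the model contracts globally in $|\cdot|_P$ by the factor $\sqrt{1-1/\Lambda}$, and $\hat{\mathcal E}\le s_i$ at sample $i$. If $\tilde v_i=\tilde x_{i+1}$ for $i<N$, simulation from $z_1$ with the recorded input gives*
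$$\sum_i|\hat y(i)-\tilde y_i|^2\le\sum_i s_i.$$

2. *Suppose the system is contracting and $d$ is sufficiently large. Then there are constants $\Lambda_0,C$, independent of $N$ and of the data, with the following property. If $\Lambda\ge\Lambda_0$ and each sample $i$ lies within distance $\eta_i\le1$ of $\mathcal G$, some feasible point has $s_i\le C\eta_i^2$ for all $i$.*

3. *Suppose every point of $\mathcal G$ lies within distance $\delta\le1$ of a sample. For every feasible point, every $x(0)\in X$ and every input sequence in $U$, the model started at $\psi_d(x(0))$ satisfies*
$$\sup_{t\ge0}|\hat y(t)-y(t)|\le C_1\big(\delta+\max_i\sqrt{s_i}\big).$$
*The constant $C_1$ depends only on $d,\Lambda,X$.*

4. *The system is contracting if and only if there are $d,\Lambda$ for which the optimal value is zero on every finite noise-free data set.*

For a contracting system, minimizing the sum therefore bounds the simulation error by a constant times the noise energy. If the noise level and the sampling gaps are both at most $\delta$, minimizing the maximum gives error $O(\delta)$ for all inputs and all times.

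### Extra states are necessary

The next two results concern DT. They use the property

$$|\Phi(a(x,u))-\Phi(a(w,u))|\le\rho\,|\Phi(x)-\Phi(w)|\qquad(x,w\in X,\ u\in U).\tag{9}$$

Suppose a certified model realizes the system through an injective $\psi$. Since $2\Delta'\Delta e-|\Delta|_P^2\le|\Delta e|^2_{P^{-1}}$, inequality (4) gives

$$|\Delta f|^2_{P^{-1}}+\mu|\Delta|^2\le|\Delta e|^2_{P^{-1}}.$$

Hence $\Phi=P^{-1/2}e\circ\psi$ is injective and satisfies (9) with $\rho=1$.

**Theorem 3 (no convex method without extra states).** *For every $n\ge2$ there is a real-analytic contracting system, satisfying (b) with $d=2$, with the following property. There is no family of maps $b_\theta:\mathbb R^n\times U\to\mathbb R^n$, indexed by a convex set $\Theta$, such that:*

1. *$b_\theta(x,u)$ is jointly continuous when $\theta$ is restricted to any segment;*
2. *each map $b_\theta(\cdot,u)$ has at most one fixed point;*
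3. *for each $(x,u,v)$, the set $\{\theta:b_\theta(x,u)=v\}$ is convex;*
4. *on $X\times U$, one member of the family equals $0$ and another equals $a$.*

*Moreover, no continuous injection $\Phi:X\to\mathbb R^n$ satisfies (9) with $\rho\le1$.*

Condition 2 follows from incremental asymptotic stability of the state. Condition 3 holds whenever a nonnegative convex loss vanishes exactly when a transition is reproduced. In particular, it holds for all implicit models that are affine in their parameters. The last assertion shows that this system lies outside the classes of [1, 2] in dimension $n$, for every basis and every choice of coordinates.

**Theorem 4 (no uniform bound on the lift).** *Let $n\ge3$, $0<\varepsilon<1/2$ and $K_*\ge1$. There are a smooth system on the unit ball, with $U$ finite, and a metric satisfying $A'M(a)A\preceq\varepsilon^2M$, such that the following holds. If an injection $\Phi:X\to\mathbb R^K$ satisfies (9) with $\rho\le1$, then $K>K_*$ and $\rho\ge1-\varepsilon$.*

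So neither the degree nor the lifted rate in Theorem 1 can be controlled by $n$ and the original rate alone.

**Scope.** The models are globally stable, but exactness is asserted on $X\times U$. As in [1], approximate state measurements are assumed. Contraction means the Riemannian condition (1). Some stable switched linear systems have no common quadratic Lyapunov function [16], and so violate (1) at the origin. By Theorem 1, no lift as in (d) brings them into the certified class.

## 3. Proof of Theorem 1: (a) implies (b)

We first embed $X$ in $L^2(\mathbb R^n)$ by narrow Gaussians shaped by $M$. Short chords then shrink, while long chords all have almost the same length. A small change of the inner product makes the long chords shrink too.

The Gaussians are those used for nonstationary kernels [9]. Perturbing a nearly equidistant configuration is the idea behind the additive constant in multidimensional scaling [10].

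Throughout, $C$ denotes constants independent of $x,w,u$ and of the small width $\sigma$.

### Step 0: Preliminaries

Inequality (1) is strict on a compact set. By mollifying and using a cutoff, we may assume that $M$ is smooth and positive definite on $\mathbb R^n$, and equals $I$ outside a bounded set.

There are then $\alpha\in(0,1)$ and an open neighbourhood $\mathcal N$ of $X$ such that, on $\mathcal N\times U$,

$$A'M(a)A\preceq(1-\alpha)^2M\ \ \text{(DT)},\qquad A'M+MA+\partial_aM\preceq-2\alpha M\ \ \text{(CT)}.\tag{10}$$

For a symmetric $C^1$ matrix function $Y(x,w)$, write $[Y]=(x-w)'Y(x-w)$. Put

$$\bar A=\int_0^1A(w+s(x-w),u)\,ds.$$

Since $a(x,u)-a(w,u)=\bar A(x-w)$, we have $L_u[Y]=(x-w)'\Gamma_Y(x-w)$, where

$$\Gamma_Y=\bar A'\,Y(a(x,u),a(w,u))\,\bar A-Y\ \ \text{(DT)},\qquad\Gamma_Y=\bar A'Y+Y\bar A+L_uY\ \ \text{(CT)}.$$

Fix a closed cube $\mathcal Q\supset X$. On $X\times X\times U$ we then have

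$$|L_u[Y]|\le C\,\|Y\|_{C^1(\mathcal Q\times\mathcal Q)}\,|x-w|^2.\tag{11}$$

We will also use the following fact. If a smooth function of $(x,w)$ is symmetric and vanishes on the diagonal, its first derivatives vanish there too. By Taylor's formula with integral remainder, it equals $[Y]$ for a smooth $Y$. This $Y$ depends smoothly on any smooth parameters.

### Step 1: Short chords

Put $\Sigma=M^{-1}$, $\nu=(\det M)^{1/4}$ and $\kappa=(4\pi\sigma^2)^{n/2}$. Let $\varphi_x\in L^2(\mathbb R^n)$ be $\kappa^{1/2}/\nu(x)$ times the Gaussian density with mean $x$ and covariance $\sigma^2\Sigma(x)$. For fixed $\sigma>0$, the map $x\mapsto\varphi_x$ is smooth.

The convolution formula for Gaussians gives $\langle\varphi_x,\varphi_w\rangle=\exp(-q_\sigma(x,w)/\sigma^2)$, where

$$q_\sigma(x,w)=\tfrac12(x-w)'\big(\Sigma(x)+\Sigma(w)\big)^{-1}(x-w)+\sigma^2\ell(x,w),$$

$$\ell(x,w)=\tfrac12\log\det\frac{\Sigma(x)+\Sigma(w)}2-\tfrac14\log\det\Sigma(x)-\tfrac14\log\det\Sigma(w).$$

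The function $\ell$ is smooth, symmetric and zero on the diagonal. Thus $q_\sigma=[Y_\sigma]$, with $Y_\sigma$ smooth in $(x,w,\sigma)$ and

$$Y_0=\tfrac12\big(\Sigma(x)+\Sigma(w)\big)^{-1}\succ0.$$

We have $Y_0(x,x)=M(x)/4$. So at $\sigma=0$ and $x=w$, the matrix $\Gamma_{Y_\sigma}$ is one quarter of the negative definite matrix in (1).

By compactness, there are $r,k_1,k_2,k_3>0$ such that, for all small $\sigma$, on $X\times X\times U$,

$$k_1|x-w|^2\le q_\sigma\le k_2|x-w|^2,\qquad|L_uq_\sigma|\le C,$$

$$L_uq_\sigma\le-k_3|x-w|^2\qquad\text{if }|x-w|\le r.$$

Define

$$H_\sigma(x,w)=\|\varphi_x-\varphi_w\|^2=2\big(1-\exp(-q_\sigma/\sigma^2)\big).$$

By concavity in DT, and by the chain rule in CT,

$$L_uH_\sigma\le2\sigma^{-2}\exp(-q_\sigma/\sigma^2)\,L_uq_\sigma.$$

Fix $\delta\in(0,r)$ with $k_2\delta^2\le k_1r^2/2$, and put

$$\epsilon_\sigma=\exp\big(-k_1r^2/(2\sigma^2)\big).$$

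If $|x-w|\le\delta$, then $\exp(-q_\sigma/\sigma^2)\ge\epsilon_\sigma$. Hence

$$L_uH_\sigma\le-2k_3\sigma^{-2}\epsilon_\sigma|x-w|^2\qquad\text{if }|x-w|\le\delta.\tag{12}$$

If $|x-w|\le r$, then $L_uH_\sigma\le0$. If $|x-w|\ge r$, then $\exp(-q_\sigma/\sigma^2)\le\epsilon_\sigma^2$. Hence

$$L_uH_\sigma\le C\sigma^{-2}\epsilon_\sigma^2\qquad\text{for all }x,w\in X.\tag{13}$$

Note that $\delta$ does not depend on $\sigma$.

### Step 2: A function that decreases on separated pairs

We construct a smooth, symmetric, compactly supported function $W(x,w)$, zero on the diagonal, such that

$$L_uW\le-1\qquad(x,w\in X,\ |x-w|\ge\delta,\ u\in U).\tag{14}$$

The construction smooths the Riemannian distance, as in standard converse Lyapunov arguments [11].

Let $\Omega$ be the set of points at $M$-distance less than $\eta$ from $X$. Choose $\eta$ so small that $\overline\Omega\subset\mathcal N$. The set $\Omega$ is open, bounded and connected.

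By (10), the dynamics multiply the length of a path in $\mathcal N$ by at most $1-\alpha$ in DT. In CT, with constant input, the factor is at most $\exp(-\alpha t)$ while the path stays in $\mathcal N$. Each point of $\Omega$ is joined to $X$ by a path in $\Omega$ of length less than $\eta$. The transported path still ends in $X$ and is no longer than before. Thus $\Omega$ is forward invariant.

Let $D(x,w)$ be the infimum of the $M$-lengths of paths from $x$ to $w$ in $\Omega$. This function is locally Lipschitz on $\Omega\times\Omega$, and $D\ge k_0|x-w|$ for some $k_0>0$. The length estimate gives $L_uD\le-\alpha D$. In CT this holds at every point of differentiability of $D$, hence almost everywhere.

Put $D_1=\max(D-k_0\delta/2,0)$. It vanishes near the diagonal. On the open set $\{D>3k_0\delta/4\}$ we have

$$L_uD_1\le-\min(\alpha D,\ D-k_0\delta/2)\le-\alpha k_0\delta/4,$$

again almost everywhere in CT. This open set contains the compact set of pairs appearing in (14).

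Multiply $D_1$ by $\chi(x)\chi(w)$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $X$. The product is Lipschitz, and its support is compact and disjoint from the diagonal. Convolve it with a radial mollifier of small radius.

The result is smooth, symmetric and zero on the diagonal. For small enough radius, applying $L_u$ to it gives at most $-\alpha k_0\delta/8$ on the pairs in (14). In DT this follows from uniform convergence. In CT it follows because the new gradient is an average of bounded nearby gradients, and $a$ is uniformly continuous on compact sets. Rescaling gives $W$.

### Step 3: Changing the inner product

Let $T$ be the integral operator on $L^2(\mathbb R^n)$ with kernel

$$\tau(s,t)=\tfrac12\nu(s)\nu(t)W(s,t).$$

It is bounded, self-adjoint and independent of $\sigma$. With independent standard Gaussian vectors $\xi_1,\xi_2$,

$$Z_\sigma(x,w):=\kappa^{-1}\langle\varphi_x,T\varphi_w\rangle=\frac{\mathbb E\,\tau\big(x+\sigma\Sigma(x)^{1/2}\xi_1,\ w+\sigma\Sigma(w)^{1/2}\xi_2\big)}{\nu(x)\nu(w)}.$$

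The right side is smooth in $(x,w,\sigma)$, including at $\sigma=0$, where it equals $W/2$. Define

$$W_\sigma(x,w)=2Z_\sigma(x,w)-Z_\sigma(x,x)-Z_\sigma(w,w).$$

This function is smooth in $(x,w,\sigma)$, symmetric and zero on the diagonal, and $W_0=W$. By Step 0 and (14), for small $\sigma$ and $x,w\in X$,

$$|L_uW_\sigma|\le C|x-w|^2,\qquad\text{and}\qquad L_uW_\sigma\le-\tfrac12\ \text{ if }|x-w|\ge\delta.\tag{15}$$

Now set

$$V_\sigma=H_\sigma+\epsilon_\sigma W_\sigma=\big\langle\varphi_x-\varphi_w,\ (I-\epsilon_\sigma\kappa^{-1}T)(\varphi_x-\varphi_w)\big\rangle.$$

Combining (12), (13) and (15) gives

$$L_uV_\sigma\le\begin{cases}\epsilon_\sigma\,(C-2k_3\sigma^{-2})\,|x-w|^2,&|x-w|\le\delta,\\[2pt] \epsilon_\sigma\,(C\sigma^{-2}\epsilon_\sigma-\tfrac12),&|x-w|\ge\delta.\end{cases}$$

As $\sigma\to0$, the number $\epsilon_\sigma$ tends to zero faster than every power of $\sigma$. Fix $\sigma$ so small that both brackets are negative and $\epsilon_\sigma\kappa^{-1}\|T\|<1$. Then

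$$\Phi(x)=(I-\epsilon_\sigma\kappa^{-1}T)^{1/2}\varphi_x$$

is a smooth map into $L^2$, and $V_\sigma=\|\Phi(x)-\Phi(w)\|^2$. Since $X$ is bounded, there is $k_4>0$ such that

$$L_u\|\Phi(x)-\Phi(w)\|^2\le-k_4|x-w|^2\qquad\text{on }X\times X\times U.\tag{16}$$

### Step 4: Passing to monomials

For a $C^2$ map $p$ into a Hilbert space,

$$\|p(x)-p(w)\|^2=[J_p^*J_p],\qquad J_p=\int_0^1Dp(w+s(x-w))\,ds.$$

If $p\to\Phi$ in $C^2(\mathcal Q)$, then $J_p^*J_p\to J_\Phi^*J_\Phi$ in $C^1(\mathcal Q\times\mathcal Q)$. By (11), every $p$ sufficiently close to $\Phi$ satisfies (16) with constant $k_4/2$.

We can choose $p$ to be a polynomial map with finite-dimensional range. Indeed, project $\Phi$ onto the span of the first $j$ vectors of an orthonormal basis. These projections converge to $\Phi$ in $C^2(\mathcal Q)$ as $j\to\infty$, because $\Phi$ and its derivatives have compact ranges on $\mathcal Q$. Then approximate the finitely many coordinates by polynomials in $C^2(\mathcal Q)$.

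For any $d\ge\deg p$, write $p=p(0)+\Xi\psi_d$ with a constant matrix $\Xi$. Put $P=\Xi'\Xi+\lambda I$. For small $\lambda>0$, (11) shows that $V=|\psi_d(x)-\psi_d(w)|_P^2$ satisfies

$$L_uV\le-\tfrac14k_4|x-w|^2.$$

On $X\times X$, the function $V$ is at most a constant times $|x-w|^2$. This proves (b). ∎

## 4. The remaining implications of Theorem 1

We use Kirszbraun's theorem [12]: a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same Lipschitz constant. We need the following smooth variant.

**Lemma 5.** *Let $B_1$ be a $C^1$ map between Euclidean spaces. Suppose it is $\rho$-Lipschitz on a nonempty compact set $\mathcal S$, and $\|DB_1\|\le\rho$ at every point of $\mathcal S$. For every $\varepsilon>0$, some globally $(\rho+3\varepsilon)$-Lipschitz $C^1$ map agrees with $B_1$ on $\mathcal S$.*

*Proof.* Let $r(\cdot)$ be the distance to $\mathcal S$. Choose $\eta>0$ so that $\|DB_1\|\le\rho+\varepsilon$ on $\{r<\eta\}$. Let $B_0$ be a $\rho$-Lipschitz extension of $B_1|_{\mathcal S}$. Comparing both maps with their common value at a nearest point of $\mathcal S$ gives

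$$|B_1-B_0|\le(2\rho+\varepsilon)\,r\qquad\text{on }\{r<\eta\}.$$

There is a smooth function $\chi$ with values in $[0,1]$, equal to $1$ near $\mathcal S$ and compactly supported in $\{r<\eta\}$, such that

$$r\,|\nabla\chi|\le\varepsilon/(2\rho+\varepsilon).$$

To obtain it, take $\min\{1,\max\{0,\theta\log(\eta/(2r))\}\}$ with $\theta>0$ small. This function equals $1$ near $\mathcal S$ and has gradient at most $\theta/r$ almost everywhere. Mollify it at a sufficiently small scale.

Let $B_2$ be a mollification of $B_0$, so close to $B_0$ that $|\nabla\chi|\,|B_2-B_0|\le\varepsilon$. It is still $\rho$-Lipschitz. The map $\chi B_1+(1-\chi)B_2$ agrees with $B_1$ on $\mathcal S$. Its derivative is

$$\chi\,DB_1+(1-\chi)\,DB_2+(B_1-B_2)\nabla\chi',$$

which has norm at most $\rho+3\varepsilon$. ∎

### (b) implies (c)

The argument works for any single $d$ for which the inequality in (b) holds. Write $\psi=\psi_d$. Let $\Pi$ be the projection onto the linear monomials, so that $\Pi\psi(x)=x$. Define

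$$b(x,u)=\psi(a(x,u))\ \ \text{(DT)},\qquad b(x,u)=\psi(x)+h\,D\psi(x)\,a(x,u)\ \ \text{(CT)}.$$

In CT, since $V$ dominates a multiple of $|x-w|^2$, expanding the square gives

$$|b(x,u)-b(w,u)|_P^2\le(1-h\beta+Ch^2)V.$$

Fix $h>0$ small. In both DT and CT there is then $\rho_0<1$ such that

$$|b(x,u)-b(w,u)|_P\le\rho_0|\psi(x)-\psi(w)|_P\qquad(x,w\in X,\ u\in U).\tag{17}$$

Differentiating at interior points of $X$, and using continuity, gives

$$|\partial_xb\,\xi|_P\le\rho_0|D\psi\,\xi|_P\qquad\text{on }X\times U.\tag{18}$$

Let $C_u$ bound $\partial_ub$, as a map into $(\mathbb R^{K_d},|\cdot|_P)$, on the convex hull of $X\times U$. Choose $\gamma>0$ so that

$$\rho_1:=(\rho_0^2+C_u^2/\gamma)^{1/2}<1.$$

Give $\mathbb R^{K_d}\times\mathbb R^m$ the Euclidean norm $(|z|_P^2+\gamma|u|^2)^{1/2}$. Define

$$J(x)=(D\psi'PD\psi)^{-1}D\psi'P,\qquad\varrho(z)=\Pi z+J(\Pi z)\big(z-\psi(\Pi z)\big).$$

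Then $\varrho(\psi(x))=x$ and $D\varrho(\psi(x))=J(x)$. Also, $D\psi\,J$ is a $P$-orthogonal projection.

Put $B_1(z,u)=b(\varrho(z),u)$ and $\mathcal S=\psi(X)\times U$. By (17) and Cauchy–Schwarz, $B_1$ is $\rho_1$-Lipschitz on $\mathcal S$. By (18), at points of $\mathcal S$,

$$|\partial_zB_1\,\zeta|_P\le\rho_0|D\psi\,J\zeta|_P\le\rho_0|\zeta|_P.$$

So $\|DB_1\|\le\rho_1$ on $\mathcal S$ as well.

Lemma 5 gives $\rho\in(0,1)$ and a $C^1$ map $B$ with $B(\psi(x),u)=b(x,u)$ on $X\times U$, such that everywhere

$$|B(z,u)-B(\bar z,\bar u)|_P^2\le\rho^2\big(|z-\bar z|_P^2+\gamma|u-\bar u|^2\big).\tag{19}$$

This inequality is unchanged when $P$ and $\gamma$ are multiplied by the same positive constant.

Let $c_0$ be $c$ times a smooth, compactly supported cutoff equal to $1$ on $X\times U$. Set

$$e(z)=Pz,\qquad g(z,u)=c_0(\Pi z,u),\qquad f=PB\ \ \text{(DT)},\qquad f=P(B-z)\ \ \text{(CT)}.$$

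Then (5) holds, with $ha$ in place of $a$ in CT, and $g$ is globally Lipschitz.

Write $B_z=\partial B/\partial z$. The left side of (2) is

$$B_z'PB_z-P+G'G\preceq-(1-\rho^2)P+G'G.$$

In CT we have $E+F=PB_z$ and $E-F=2P-PB_z$. So the left side of (3) is

$$(I+B_z)'P(I+B_z)-4P+2G'G\preceq-\big(4-(1+\rho)^2\big)P+2G'G.$$

Since $G$ is bounded, multiplying $P$ by a large constant makes the model certified. ∎

Clearly (c) implies (d).

### (d) implies (a)

Put $Q=P^{-1}$. For every square matrix $Y$ we have $P-Y-Y'\succeq-Y'QY$. Thus (2) and (3) imply, respectively,

$$F'QF-E'QE\prec0\qquad\text{and}\qquad E'QF+F'QE\prec0.$$

In either case $E$ is invertible. Let $\Psi=D(e\circ\psi)=E\,D\psi$ and $M=\Psi'Q\Psi$. Then $M\succ0$ near $X$, and $M$ has the required regularity.

Differentiate (5) at interior points of $X$ and extend by continuity. This gives

$$\Psi(a)A=F\,D\psi\ \ \text{(DT)},\qquad\partial_a\Psi+\Psi A=F\,D\psi\ \ \text{(CT)}.$$

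The matrix in (1) therefore equals $D\psi'(F'QF-E'QE)D\psi$ in DT, and $D\psi'(E'QF+F'QE)D\psi$ in CT. It is negative definite. Replacing $a$ by $ha$ does not affect the CT condition (1). This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### Constructing the model

The following is a finite version of the explicit Kirszbraun formula of Azagra, Le Gruyer and Mudarra [13].

**Lemma 6.** *Suppose $|q_i-q_j|\le|p_i-p_j|$ for all $1\le i,j\le N$. Given $p$, let $\lambda$ minimize*

$$\Big|\sum_i\lambda_ip_i-2p\Big|^2+\Big|\sum_i\lambda_iq_i\Big|^2+\sum_i\lambda_i\big(|p_i|^2-|q_i|^2\big)$$

*over the probability simplex. Then $q(p)=\sum_i\lambda_iq_i$ is well defined and $1$-Lipschitz, and $q(p_i)=q_i$.*

*Proof.* Take minimizers $\lambda,\bar\lambda$ for $p,\bar p$. Put $\xi=\sum(\lambda_i-\bar\lambda_i)p_i$ and $\zeta=\sum(\lambda_i-\bar\lambda_i)q_i$. Adding the two first-order optimality inequalities gives

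$$|\zeta|^2\le2\langle p-\bar p,\xi\rangle-|\xi|^2\le|p-\bar p|^2.$$

This proves uniqueness of $q(p)$ and the Lipschitz bound.

For $p=p_i$, the derivative of the objective at vertex $i$ towards vertex $j$ is $|p_i-p_j|^2-|q_i-q_j|^2\ge0$. The objective is convex, so vertex $i$ is a minimizer. ∎

By (7), the lemma applies to

$$p_i=(P^{1/2}z_i,\ \sqrt\gamma\,\tilde u_i),\qquad q_i=(R^{-1/2}f_i,\ \sqrt2\,g_i).$$

It gives functions $f,g$ with $f(z_i,\tilde u_i)=f_i$ and $g(z_i,\tilde u_i)=g_i$, such that everywhere

$$|f(z,u)-f(\bar z,\bar u)|^2_{R^{-1}}+2|g(z,u)-g(\bar z,\bar u)|^2\le|z-\bar z|_P^2+\gamma|u-\bar u|^2.\tag{20}$$

Each evaluation of the model requires one convex quadratic program.

### Part 1

By (6), $S\succeq I\succeq P/\Lambda$. Hence $R\preceq(1-1/\Lambda)P$, or equivalently

$$P^{-1}\preceq(1-1/\Lambda)R^{-1}.\tag{21}$$

Together with (20), this gives the stated contraction factor.

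The formula $|\xi|^2_{R^{-1}}=\max_v(2v'\xi-v'Rv)$ implies

$$|\xi+\zeta|^2_{(R+S)^{-1}}\le|\xi|^2_{R^{-1}}+|\zeta|^2_{S^{-1}}.$$

Apply this to the state equation, and apply $|\xi+\zeta|^2\le2|\xi|^2+2|\zeta|^2$ to the output. With (20) and (8), we get for every $\Delta$

$$|f(z_i+\Delta,\tilde u_i)-Pz_i^+|^2_{P^{-1}}+|g(z_i+\Delta,\tilde u_i)-\tilde y_i|^2\le|\Delta|_P^2+s_i.$$

For $e(z)=Pz$, this says that $\hat{\mathcal E}\le s_i$.

For consecutive data, put $\Delta_i=z(i)-z_i$, with $z_{N+1}=z_N^+$. Then $\Delta_1=0$ and

$$|\Delta_{i+1}|_P^2+|\hat y(i)-\tilde y_i|^2\le|\Delta_i|_P^2+s_i.$$

Summing over $i$ proves the simulation bound.

### Part 2

Take $B,P,\gamma,\rho$ from (19). Let $g_*$ be the globally Lipschitz output map constructed there. Fix $\theta\in(\rho^2,1)$ and set

$$R=\theta P,\qquad S=(1-\theta)P,\qquad f_i=PB(z_i,\tilde u_i),\qquad g_i=g_*(z_i,\tilde u_i).$$

By (19), the first term in (7) is at most $\rho^2/\theta$ times the right side.

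Multiply $P$ and $\gamma$ by a large constant, chosen independently of the data. Then $R,S\succeq I$ and $\gamma\ge1$, and the second term in (7) is at most $1-\rho^2/\theta$ times the right side. So (6) and (7) hold whenever $\Lambda\ge\Lambda_0:=\operatorname{tr}P+\gamma$.

Let $s_i$ be the left side of (8). The map

$$(x,u,v,y)\longmapsto\big(B(\psi_d(x),u)-\psi_d(v),\ \ g_*(\psi_d(x),u)-y\big)$$

is $C^1$ and vanishes on the compact set $\mathcal G$. Hence $s_i\le C\eta_i^2$.

### Part 3

Put $\zeta=\delta+\max_i\sqrt{s_i}$. By (6), the eigenvalues of $P,R,S$ and the number $\gamma$ lie in $[1,\Lambda]$. Also, $\psi_d$ is Lipschitz on the closed unit neighbourhood of $X$.

Given $(x,u)\in X\times U$, choose a sample within distance $\delta$ of $(x,u,a(x,u),c(x,u))$. By (8), (20) and the triangle inequality,

$$|P^{-1}f(\psi_d(x),u)-\psi_d(a(x,u))|_P+|g(\psi_d(x),u)-c(x,u)|\le C_2\zeta,$$

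where $C_2$ depends only on $d,\Lambda,X$.

The error $\Delta_t=z(t)-\psi_d(x(t))$ therefore satisfies $\Delta_0=0$ and

$$|\Delta_{t+1}|_P\le\sqrt{1-1/\Lambda}\;|\Delta_t|_P+C_2\zeta.$$

Thus $|\Delta_t|_P\le2\Lambda C_2\zeta$ for all $t$. By (20), $|\hat y(t)-y(t)|\le|\Delta_t|_P+C_2\zeta$, which proves the claim.

### Part 4

One direction is Part 2 with all $\eta_i=0$.

For the other, take countable dense sets $X_0\subset X$ and $U_0\subset U$. Exhaust the noise-free samples over $X_0\times U_0$ by increasing finite data sets. At each zero-cost solution, (8) gives $f_i=Pz_i^+$. So (7) and (21) give

$$|z_i^+-z_j^+|_P^2\le(1-1/\Lambda)\,|z_i-z_j|_P^2\qquad\text{whenever }\tilde u_i=\tilde u_j.$$

By (6), a subsequence of the matrices $P$ converges to a positive definite limit. By density, the limit satisfies the inequality in Theorem 1(b) for this $d$. The implications proved in Section 4 then show that the system is contracting. ∎

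## 6. Proof of Theorem 3

Let $x_*=(1,0,\dots,0)\in\mathbb R^n$, and let $X$ be the closed unit ball centred at $x_*$. Let $U$ be the closed unit ball of $\mathbb R^{n-1}$, and fix $u_0\in\partial U$. Define

$$\omega(u)=\Big(\cos\pi|u|,\ \frac{\sin\pi|u|}{|u|}\,u\Big).$$

This is a real-analytic map into the unit sphere $\mathbb S^{n-1}$. It equals $-x_*$ on $\partial U$ and induces a homeomorphism $U/\partial U\to\mathbb S^{n-1}$.

With $r(x)=|x-x_*|^2$, put

$$a(x,u)=x_*+\omega\big(u+r(x)(u_0-u)\big),\qquad c(x,u)=x.$$

**The system is contracting.** It maps $X$ into $\partial X$, so $r\circ a\equiv1$. It also satisfies

$$|a(x,u)-a(w,u)|\le C\,|r(x)-r(w)|$$

for some $C>0$. Hence

$$V=|x-w|^2+2C^2\big(r(x)-r(w)\big)^2$$

satisfies $L_uV\le-V/2$. Adding a small multiple of $|\psi_2(x)-\psi_2(w)|^2$ gives (b) with $d=2$. By Section 4, the system is contracting.

**No convex family exists.** Suppose one does. Let $\theta_s$, $0\le s\le1$, be the segment from a parameter of the zero map to a parameter of $a$.

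Both endpoint models send $(0,u)$ to $0$ for all $u\in U$. Both send $(x_*,u)$ to $0$ for all $u\in\partial U$. By condition 3, every $b_{\theta_s}$ does the same.

Thus $0$ is a fixed point of every $b_{\theta_s}(\cdot,u)$. By condition 2, $b_{\theta_s}(x_*,u)\ne x_*$. The continuous map

$$(s,u)\longmapsto\frac{b_{\theta_s}(x_*,u)-x_*}{|b_{\theta_s}(x_*,u)-x_*|}$$

is therefore a homotopy from the constant map $-x_*$ to $\omega$, fixed on $\partial U$. This would make $\mathbb S^{n-1}$ contractible, which is false.

**No change of coordinates helps.** Suppose a continuous injection $\Phi:X\to\mathbb R^n$ satisfies (9) with $\rho\le1$. We have $a(0,u)=0$ and $a(x_*,U)=\partial X$. Hence

$$|\Phi(x)-\Phi(0)|\le|\Phi(x_*)-\Phi(0)|\qquad\text{for all }x\in\partial X.$$

So $|\Phi-\Phi(0)|$ attains its maximum over $X$ at an interior point. This is impossible, because $\Phi(\operatorname{int}X)$ is open by invariance of domain. ∎

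## 7. Proof of Theorem 4

We use expanders as obstructions to Euclidean embedding, following [15].

By [14], for a suitable degree $D\ge3$ there are arbitrarily large connected $D$-regular graphs whose second-largest adjacency eigenvalue is at most $\varepsilon D$. For any map $\Phi$ from the vertices of such a graph to a Euclidean space, the Rayleigh quotient gives

$$\operatorname*{avg}_{\text{edges }pq}|\Phi(p)-\Phi(q)|^2\ge(1-\varepsilon)\operatorname*{avg}_{v,w}|\Phi(v)-\Phi(w)|^2.\tag{22}$$

The average on the right is over all ordered pairs of vertices.

Fix an integer $k\ge6/\varepsilon$. Call two vertices *far* if their graph distance $d_G$ is at least $k$. For each vertex, at most $D^k$ vertices are not far from it. Choose a graph whose number of vertices $N$ satisfies

$$N>D^k\max\{1/\varepsilon,\ 2\cdot5^{K_*}\}.$$

Since $n\ge3$, we can draw it inside the unit ball with straight edges that meet only at common endpoints.

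**The metric.** Take a smooth $\vartheta:\mathbb R\to[0,1]$ with $|\dot\vartheta|\le2$, equal to $0$ on $(-\infty,1/8]$ and to $1$ on $[7/8,\infty)$. For each vertex $v$, define a function on each oriented edge $pq$ by

$$F_v\big(p+t(q-p)\big)=d_G(v,p)+\vartheta(t)\big(d_G(v,q)-d_G(v,p)\big),$$

using one fixed orientation per edge.

Extend $F_v$ by constants on small balls about the vertices, and by orthogonal projection on thin tubes about the edges. These definitions agree on overlaps, since $\vartheta$ is constant near $0$ and near $1$. A cutoff then makes $F_v$ smooth on $\mathbb R^n$. On the edge $pq$ we have $|\nabla F_v|\le2/|q-p|$.

Put $\lambda(x)=\frac12+\max_v|\nabla F_v(x)|$ and $M=\lambda^2I$. Since $|q-p|\le2$, we have $\lambda\,|q-p|\le3$ on the edge $pq$.

**The system.** Take one input value $u$ for each pair consisting of a vertex $v$ and an edge $pq$. Define

$$a(x,u)=p+\vartheta\big(F_v(x)/k\big)(q-p).$$

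Label the inputs by distinct real numbers and interpolate polynomially in $u$. The point $a(x,u)$ lies on the edge $pq$, so the ball is invariant and

$$|A\xi|_{M(a)}\le\frac6k\,|\nabla F_v(x)|\,|\xi|\le\varepsilon\,|\xi|_{M(x)}.$$

**The rate bound.** Let $\Phi$ be as in the theorem. Let $L>0$ be the minimum of $|\Phi(v)-\Phi(w)|$ over far pairs.

If $v,w$ are far, the input $(v,pq)$ sends $v$ to $p$ and $w$ to $q$. By (9), every edge therefore satisfies $|\Phi(p)-\Phi(q)|\le\rho L$.

At least a fraction $1-\varepsilon$ of all pairs are far. So (22) gives $\rho^2L^2\ge(1-\varepsilon)^2L^2$, and hence $\rho\ge1-\varepsilon$.

**The dimension bound.** Since $\rho\le1$ and $\varepsilon<1/2$, (22) also shows that the average of $|\Phi(v)-\Phi(w)|^2$ is at most $2L^2$. By Markov's inequality, some ball of radius $2L$ contains the images of at least $N/2$ vertices.

Among these vertices, greedy selection gives at least $N/(2D^k)>5^{K_*}$ that are pairwise far. The open balls of radius $L/2$ about their images are disjoint and lie in a ball of radius $5L/2$. Comparing volumes, there are at most $5^K$ of them. Hence $K>K_*$. ∎
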